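\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\fspe}{\mathfrak{spe}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fsq}{\mathfrak{sq}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\newcommand{\bX}{\bar X}
\newcommand{\bY}{\bar Y}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ssec}{\subsection*}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}

\begin{document}

\title[Defining relations for invariants of Lie superalgebras]
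{Defining relations in the classical invariant theory for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sergeev found basic invariants of vectors and covectors for the
classical matrix Lie superalgebras. For $\fsl(V)$, $\fosp(V)$,
$\fspe(V)$ and $\fsq(V)$ some of them are not polynomials in scalar
products. We give defining relations, in closed form, for all four
algebras of invariants and any number of even and odd arguments. Except
for $\fspe(1)$ and $\fsq(1)$, we also determine the minimal generators
and the minimal relations. As consequences we decide when the algebra
of invariants is finitely generated, and we present the category of
tensor powers of the standard $\fosp(V)$-module by generators and
relations.
\end{abstract}

\subjclass{17B10, 13A50}
\keywords{Invariant theory, Lie superalgebras, second fundamental theorem.}

\maketitle

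This paper builds on Sergeev's description of basic invariants
\cite{S1} and of generators \cite{S2}; for $\fosp(V)$ see also
\cite{LZ1,DLZ}. The relations among scalar products alone are known
\cite{S2,LZ2,Z,C,NSS2}. As far as we know, the relations involving the
other generators have not been determined before. For $\fosp(V)$ a
categorical form of this problem is posed by Lehrer and Zhang
\cite{LZ4}, who solved it for purely even $V$ in \cite{LZ3}. The super
Pl\"ucker relations of \cite{RFL} concern a different ring, in which
minors are inverted. Standard facts that we use are stated in the
Appendix.

\section*{\S 1. The problem and the results}

\ssec{1.0} Let $V$, $U$, $W$ be finite-dimensional complex superspaces
and $\fg\subset\fgl(V)$. We study
$$
R=S(U\otimes V\oplus V^*\otimes W)^{\fg}.
$$
As in \cite{S1}, its elements are polynomials in the coordinates of
column vectors $v_s$ and row covectors $v_t^*$, even or odd, indexed by
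bases of $W$ and $U$. If $\fg$ preserves a bilinear form, we take
$U=0$.

All spaces below are Schur functors of $(U,W)$: up to parity, they are
direct sums of {\it types} $U^\mu\otimes W^\lambda$. The {\it
polarizations} of an element form the least subfunctor containing it.
This makes sense for all $U$, $W$, even if the element itself needs
more arguments. To test whether a morphism of such functors is
bijective, it suffices to consider multilinear functions of even
arguments.

Let $B=\bigoplus B_d$ be the free supercommutative algebra on the space
$B_1$ of scalar products. For each $\fg$ we specify a space $E$ of
further invariants and set
$$
F=B\otimes S(E),\qquad J=\ker(F\to R).
$$
Relations are called {\it defining} if $F\to R$ is onto and their
polarizations generate the ideal $J$. They will be of three kinds,
modelled on Weyl's relations for $SL$ and $SO$ \cite{Wy}: a rank
condition (I), linear relations (L), and rules (P) for multiplying two
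elements of $E$.

\ssec{1.1} A family of vectors of equal parity is written as a matrix
$X=\binom{X_0}{X_1}$, and a family of covectors as $Y=(Y_0,Y_1)$. The
blocks correspond to $V_\ev$ and $V_\od$. The letters $X'$, $Y'$ denote
independent families of the same size and parity. With even square
matrices $t$, $u$ define the polarization operators
$$
D_X^jh=\det(\partial/\partial t)^j\,h(X+X't)\big|_{t=0},\qquad
D_Y^jh=\det(\partial/\partial u)^j\,h(Y+uY')\big|_{u=0}.
$$
For a partition $\gamma$ with at most $d$ parts and $\gamma_1\le j$,
define the positive number
$$
a_d(\gamma;j,k)=\prod_{i=1}^j i(i+1)\cdots(i+d-1)\cdot
\prod_{p=1}^d\binom{j+k+p-1-\gamma_p}{k}\binom{k+p-1}{k}^{-1}.
$$
We write $\delta_n=(n,n-1,\dots,1)$; the length and the conjugate of
$\gamma$ are $\ell(\gamma)$ and $\gamma'$. In the relations (L) of
1.2--1.4 all arguments are even, $f$ is multilinear in the $v_s$ and
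$v_t^*$, and $v$, $v'$, $v^*$ are additional arguments.

\ssec{1.2} Let $\dim V=(n,m)$ with $nm>0$. Let $X$ consist of $n$ even
vectors, $Y$ of $m$ odd covectors, $\bX$ of $m$ odd vectors, and $\bY$
of $n$ even covectors. Denote by $\Pi(Z)$ the product, in a fixed
order, of all entries of a matrix $Z$. Sergeev's invariants are
$$
f_k^+(X,Y)=(\det X_0\det Y_1)^k\,\Pi(YX),\qquad
f_k^-(\bX,\bY)=(\det\bX_1\det\bY_0)^k\,\Pi(\bY\bX).
$$
Note that $f_0^\pm\in B$. For $k\ge1$ let $E_{\pm k}$ consist of the
polarizations of $f_k^\pm$, and let $E=\bigoplus_{\kappa\ne0}E_\kappa$.

\begin{Theorem}
For $\fsl(V)$ the following relations are defining.

{\em (I)} The component $I=U^\tau\otimes W^\tau$ of $B$, where
$\tau=((m+1)^{n+1})$, vanishes.

{\em (L)} For $f\in E_\kappa$,
$$
\sum_s(v^*,v_s)f|_{v_s\to v}-\sum_t(v_t^*,v)f|_{v_t^*\to v^*}
=\kappa\,(v^*,v)f.
$$

{\em (P)} For $k,l\ge1$, with $j=\min(k,l)$ and
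$c=a_n(\emptyset;m+l,k)\,a_m((n^m);n+l,k)$,
\begin{align*}
c\,f_k^+(X,Y)f_l^+(X',Y')&=f_0^+(X,Y)\,D_X^{m+l}D_Y^{n+l}f_{k+l}^+(X,Y),\\
c\,f_k^-(\bX,\bY)f_l^-(\bX',\bY')&=f_0^-(\bX,\bY)\,
D_{\bX}^{n+l}D_{\bY}^{m+l}f_{k+l}^-(\bX,\bY),\\
f_k^+(X,Y)f_l^-(\bX,\bY)&=f_{k-j}^+(X,Y)\,
\bigl(\det(\bY X)\det(Y\bX)\bigr)^j f_{l-j}^-(\bX,\bY).
\end{align*}
\end{Theorem}

\ssec{1.3} Let $\dim V=(n,2r)$ with $nr>0$. For families $X$, $X'$ of
$n$ even vectors let $Q$, $Q'$ be their Gram matrices and
$C=((v_s,v'_t))$. Let $E=E_1$ consist of the polarizations of Sergeev's
invariant $\Omega(X)$, for which $\Omega^2=(\det Q)^{2r+1}$. The zonal
polynomials $Z_\gamma$ and the symbols $(a)_\gamma$ are recalled in A2.

\begin{Theorem}
For $\fosp(V)$ the following relations are defining.

{\em (I)} The component $I=W^{((2r+2)^{n+1})}$ of $B$ vanishes.

{\em (L)} For $f\in E$,
$$
\sum_s\bigl((v',v_s)f|_{v_s\to v}-(v,v_s)f|_{v_s\to v'}\bigr)=0.
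$$

{\em (P)} With $M=C^{-1}Q(C^T)^{-1}Q'$,
$$
\Omega(X)\Omega(X')=(\det C)^{2r+1}\sum_{\gamma\subset(r^n)}
\frac{(-r-\frac12)_\gamma}{|\gamma|!}\,Z_\gamma(1-M).
$$
The right-hand side is a polynomial in the entries of $Q$, $Q'$, $C$.
\end{Theorem}

The next statement gives the enhanced Brauer category expected in
\cite{LZ4}.

\begin{Corollary}
To the Brauer category with parameter $n-2r$, regarded as a linear
symmetric monoidal category, adjoin the $\fS_{n(2r+1)}$-module of
multilinear elements of $E$ as morphisms $n(2r+1)\to0$. Impose the
multilinear forms of {\em (I), (L), (P)}, and require the new morphisms
to vanish when two of their inputs are joined by a cup. The resulting
category is equivalent to the full subcategory of $\fosp(V)$-modules
with objects $V^{\otimes N}$.
\end{Corollary}

\ssec{1.4} Let $\dim V=(n,n)$, $n\ge1$, with the odd form of
\cite[1.4]{S1}. For $n$ even vectors $X$ and $n$ odd vectors $\bX$ the
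matrices of scalar products are
$$
G=X_0^TX_1+X_1^TX_0,\quad \bar G=\bX_1^T\bX_0-\bX_0^T\bX_1,\quad
C=X_0^T\bX_1+X_1^T\bX_0.
$$
Sergeev's invariants are
$$
p_k^+(X)=(\det X_0)^k\prod_{s\le t}G_{st},\qquad
p_k^-(\bX)=(\det\bX_1)^k\prod_{s<t}\bar G_{st}.
$$
Again $p_0^\pm\in B$. For $k\ge1$ let $E_{\pm k}$ consist of the
polarizations of $p_k^\pm$, and let $E=\bigoplus_{\kappa\ne0}E_\kappa$.

\begin{Theorem}
For $\fspe(V)$ the following relations are defining.

{\em (I)} The component $I=W^{((n+2)^{n+1})}$ of $B$ vanishes.

{\em (L)} For $f\in E_\kappa$,
$$
\sum_s\bigl((v',v_s)f|_{v_s\to v}+(v,v_s)f|_{v_s\to v'}\bigr)
=\kappa\,(v,v')f.
$$

{\em (P)} For $k,l\ge1$ and $j=\min(k,l)$,
\begin{align*}
a_n(\delta_n;n+1+l,k)\,p_k^+(X)p_l^+(X')&=p_0^+(X)\,D_X^{n+1+l}p_{k+l}^+(X),\\
a_n(\delta_{n-1};n-1+l,k)\,p_k^-(\bX)p_l^-(\bX')&=
p_0^-(\bX)\,D_{\bX}^{n-1+l}p_{k+l}^-(\bX),\\
p_k^+(X)p_l^-(\bX)&=p_{k-j}^+(X)\,(\det C)^j\,p_{l-j}^-(\bX).
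\end{align*}
\end{Theorem}

\ssec{1.5} Let $\dim V=(n,n)$, $n\ge1$, and let $\fq(V)$ be the
supercentralizer of an odd operator $c$ with $c^2=1$. As in
\cite[1.5]{S1}, we may take $U$, $W$ even; $B_1$ is spanned by the even
and the odd scalar products. Here multilinear notation is the most
convenient.

The part of $B$ multilinear in $N$ vectors and $N$ covectors is the
Sergeev algebra $H_N$. Its central idempotents $e_\lambda$ and odd
Jucys--Murphy elements $y_j$ are recalled in A3. For $\fg=\fsq(V)$ the
corresponding part of $R$ is $\End_{\fsq(V)}(V^{\otimes N})$. The
product of functions of disjoint sets of arguments is $\otimes$.
Polarization, which now includes the odd polarization operators, is
left and right multiplication by $H_N$.

Fix an odd $Z\in\fq(V)$ with $\str(cZ)=2$. Set $\rho=n(n+1)/2$ and
$e=e_{\delta_n}\in H_\rho$. We show in 6.2 that there is a unique odd
$\theta\in e\End_{\fsq(V)}(V^{\otimes\rho})$ that supercommutes with
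$H_\rho$ and satisfies $[Z,\theta]=e$. Let $E$ consist of the
polarizations of $\theta$. In $H_{2\rho}$ set
$$
\Sigma=y_{\rho+1}^{-1}+\dots+y_{2\rho}^{-1},\qquad
w=\prod_{i=1}^\rho(i,\rho+i),\qquad u=w\Sigma w-\Sigma,
$$
where $y_j^{-1}$ is taken to be zero on the kernel of the semisimple
element $y_j$.

\begin{Theorem}
For $\fsq(V)$ the following relations are defining.

{\em (I)} $e_{\delta_{n+1}}(\theta\otimes1^{\otimes(n+1)})=0$.

{\em (L)} $y_{\rho+1}(\theta\otimes1)+(\theta\otimes1)y_{\rho+1}=e\otimes1$.

{\em (P)} $4\,\theta\otimes\theta=(\theta\otimes e)u-u(\theta\otimes e)$.
\end{Theorem}

In particular, the single invariant $\theta$ replaces the infinite
family $q_\lambda$ of \cite[1.5.2]{S1}. The relations among scalar
products are absent from the list because they follow from (L). For
$\fsq(V)$ we denote by $I$ the Schur functor of the block
$e_{\delta_{n+1}}H_{\rho+n+1}$.

\ssec{1.6} Let $L$ be the span of the polarizations of (L), and $F_+$
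the augmentation ideal of $F$. Thus $J/F_+J$ is the space of minimal
relations.

\begin{Theorem}
Let $\fg$ be as in {\em 1.2--1.5}, other than $\fspe(1)$ and $\fsq(1)$.
Then $B_1\oplus E$ is a minimal space of generators of $R$. Up to
parity,
$$
J/F_+J\simeq I\oplus L\oplus S^2(E),
$$
except that for $\fosp(1|2r)$ the summand $I$ is omitted.
\end{Theorem}

\begin{Corollary}
For $\fosp(V)$ and $\fsq(V)$ the algebra $R$ is finitely generated. For
$\fspe(V)$, $n\ge2$, it is finitely generated if and only if $\dim
W_\ev<n$ and $\dim W_\od<n$. For $\fsl(V)$ it fails to be finitely
generated if and only if
$$
\dim W_\ev\ge n,\ \dim U_\od\ge m\qquad\text{or}\qquad
\dim U_\ev\ge n,\ \dim W_\od\ge m.
$$
\end{Corollary}

\section*{\S 2. Preparatory results}

In this section $\fg$ is $\fsl(V)$, $\fosp(V)$ or $\fspe(V)$.

\ssec{2.1} We have a grading $R=\bigoplus R_\kappa$ by {\it weight}.
For $\fsl(V)$, an element of $R_\kappa$ is multiplied by $(\Ber
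g)^\kappa$ under $X\mapsto gX$, $Y\mapsto Yg^{-1}$. For $\fosp(V)$ it
is multiplied by $(\det g)^\kappa$ under $g\in O(V_\ev)$, and
$\kappa\in\mathbb Z/2$. For $\fspe(V)$ it is multiplied by $(\det
g)^\kappa$ under $\diag(g,(g^T)^{-1})$. In each case $E_\kappa\subset
R_\kappa$.

For a rectangle $\pi=(b^a)$ write
$\pi[\alpha,\beta]=(b+\alpha_1,\dots,b+\alpha_a,\beta_1,\beta_2,\dots)$.
We use the following known results.

\begin{Theorem}
One has $R_0=B/(I)$. For $\kappa\ne0$ one has $R_\kappa=BE_\kappa$, and
this module is the sum of the following types, each taken once.

{\em a)} For $\fsl(V)$ and $\kappa=k>0$:
$U^{(m^{n+k})[\alpha,\beta]}\otimes W^{((m+k)^n)[\alpha,\beta]}$, where
$\ell(\alpha)\le n$ and $\beta_1\le m$. For $\kappa=-k$, interchange
$U$ and $W$.

{\em b)} For $\fosp(V)$: $W^{((2r+1)^n)[\alpha,\beta]}$, where
$\ell(\alpha)\le n$, $\beta_1\le2r$, and all parts of $\alpha$, $\beta$
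are even.

{\em c)} For $\fspe(V)$: $W^{(b^a)[\alpha,\alpha']}$, where
$\ell(\alpha)\le n$, $\min(a,b)=n$ and $b-a=\kappa+1$.

The type with $\alpha=\beta=\emptyset$ is $E_\kappa$.
\end{Theorem}

For $R_0$ see \cite{S1,S2}; for the ideals generated by rectangles see
also \cite{A,NSS1}. The three lists, with a highest vector in
$BE_\kappa$ for each type, are obtained in \cite[4.1, 4.2, 4.6]{S1}, in
\cite[5.5]{S1} and \cite{LZ1}, and in \cite[6.1, 7.3]{S1},
respectively.

\ssec{2.2} Let $M_\kappa$ be the quotient of $B\otimes E_\kappa$ by the
submodule generated by (L). Our main task is to prove that
$M_\kappa\simeq R_\kappa$. The method is to read (L) as an equation for
Jucys--Murphy elements.

In a multilinear element of $B_d\otimes E_\kappa$, place the arguments
of $f\in E_\kappa$ first and call them old letters. The arguments of
the $j$th scalar product form the $j$th {\it step}. We call them $j$,
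$j^*$ for $\fsl(V)$, and $2j-1$, $2j$ otherwise. Let $\Gamma$ be the
group that permutes the steps and, for $\fosp(V)$ and $\fspe(V)$, also
the two letters within each step. Let $\chi$ be the sign of the
permutation of steps for $\fspe(V)$, and the trivial character of
$\Gamma$ otherwise. Let $A_i$ be the sum of the transpositions of the
letter $i$ with the old letters of the same kind (vectors or
covectors).

Let $E_\kappa=U^{\pi^*}\otimes W^\pi$, the first factor being absent if
$U=0$. The relations (L) are obtained by applying $A_1-A_{1^*}-\kappa$,
$A_1-A_2$ and $A_1+A_2-\kappa$, respectively, to the product of a
scalar product and $f$. By Frobenius reciprocity, the multiplicity of
$U^\mu\otimes W^\lambda$ in $M_\kappa$ is therefore the dimension of
the space of those $z\in S^{\mu/\pi^*}\otimes S^{\lambda/\pi}$ (see A1)
on which $\Gamma$ acts by $\chi$ and which satisfy, respectively,
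\begin{equation}\tag{2.1}
(A_1-A_{1^*})z=\kappa z,\qquad (A_2-A_1)z=0,\qquad (A_1+A_2)z=\kappa z.
\end{equation}
We call such vectors {\it solutions}.

\begin{Lemma}
A solution involves only those standard tableaux in which the contents
$c_i$ satisfy, for every $j$:

{\em a)} $c_j-c_{j^*}=\kappa$ for $\fsl(V)$;

{\em b)} $c_{2j}-c_{2j-1}=1$ for $\fosp(V)$;

{\em c)} $c_{2j-1}+c_{2j}=\kappa+1$, the two boxes lying in different
columns, for $\fspe(V)$.
\end{Lemma}

\begin{proof}
Conjugating by $\Gamma$, we see that (2.1) holds for every step. Let
$x_i$ be the Jucys--Murphy elements. For $\fsl(V)$,
$$
x_j-x_{j^*}=A_j-A_{j^*}+\sum_{i<j}\bigl((i,j)-(i^*,j^*)\bigr),
$$
and the sum kills the $\Gamma$-invariant vector $z$.

In the other cases let $\varepsilon=1$ for $\fosp(V)$ and
$\varepsilon=-1$ for $\fspe(V)$. For $i<j$ both
$(2i-1,2j)(2i,2j-1)$ and $(2i,2j)(2i-1,2j-1)$ lie in $\Gamma$ and act
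on $z$ by $\varepsilon$. Hence
$$
\bigl((2i-1,2j)+(2i,2j)\bigr)z=
\varepsilon\bigl((2i,2j-1)+(2i-1,2j-1)\bigr)z.
$$
Since $(2j-1,2j)z=z$, we obtain
$$
(x_{2j}-\varepsilon x_{2j-1})z=(A_{2j}-\varepsilon A_{2j-1}+1)z.
$$
The $x_i$ act diagonally by contents, which gives the stated equations.
The equality $(2j-1,2j)z=z$ also excludes two boxes in one column.
\end{proof}

For $d=1$ the same computation shows that these conditions on contents
imply (2.1). They hold for the types with $d=1$ listed in 2.1, and
$B_1\otimes E_\kappa$ is multiplicity free by Pieri's rule. So the span
of (L) contains none of these types. Thus {\it the relations {\em (L)}
hold in $R$}, and we have a surjection $M_\kappa\to R_\kappa$.

\ssec{2.3} A tableau determines a {\it chain} $T$: the sequence of
diagrams (pairs of diagrams for $\fsl(V)$) filled after $0,1,\dots,d$
steps. Call a chain {\it admissible} if it comes from a tableau allowed
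by Lemma 2.2. A solution decomposes as $z=\sum z_T$ over admissible
chains.

\begin{Lemma}
Suppose that the added boxes are divided into pairs, and that the
admissible chains are obtained by adding these pairs in the linear
extensions of some partial order. If $z$ is a solution and $z_T=0$ for
one admissible $T$, then $z=0$. In particular, the space of solutions
has dimension at most $1$.
\end{Lemma}

\begin{proof}
Any two linear extensions are connected by interchanges of adjacent
incomparable elements. So let $T$, $T'$ differ in the order of steps
$j$, $j+1$, and suppose $z_{T'}=0$. Let $w\in\Gamma$ interchange these
steps, keeping the order within each. No third admissible chain agrees
with $T$ outside the $j$th place. Hence
$w(z_T+z_{T'})=\pm(z_T+z_{T'})$, and $wz_T$ has no $T'$-component.

A reduced word for $w$ is $s_2s_1s_3s_2$ in the four letters involved,
or one transposition on each side for $\fsl(V)$. Apply it to a tableau
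$\sigma$ with chain $T$. Each factor interchanges a letter in one pair
of boxes with a letter in the other. Since the pairs can be added in
either order, all the intermediate tableaux are standard. No proper
subword interchanges the two steps. By A1, the $T'$-component of
$w\langle\sigma\rangle$ is therefore a nonzero multiple of $\langle
w\sigma\rangle$. Hence $z_T=0$.

Finally, $z_T$ lies in a space of dimension at most $1$. For $\fsl(V)$
a chain determines the tableaux. Otherwise this space is a tensor
product of spaces of $\fS_2$-invariants in skew modules with two boxes.
\end{proof}

\ssec{2.4} The constants in (P) come from a variant of Cayley's
identity. Write $\tilde t=t(1+t)^{-1}$ for a $d\times d$ matrix $t$.

\begin{Lemma}
Let $\varphi$ be a linear combination of matrix elements of the
irreducible polynomial representation of $GL_d$ with highest weight
$\gamma$, where $\gamma_1\le j$. Then, for integers $k\ge0$,
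$$
\det(\partial/\partial t)^j\bigl[\det(1+t)^{j+k}\varphi(\tilde t)\bigr]_{t=0}
=a_d(\gamma;j,k)\,\varphi(1).
$$
\end{Lemma}

\begin{proof}
Both sides are conjugation-invariant functionals of $\varphi$. By
Schur's lemma it suffices to take the character $\varphi=s_\gamma$. Put
$l_p=\gamma_p+d-p$ and $N_p=j+k+d-1-l_p$. In terms of the eigenvalues
$t_i$,
$$
\det(1+t)^{j+k}s_\gamma(\tilde t)=
\det\bigl(t_i^{l_p}(1+t_i)^{N_p}\bigr)\Big/\prod_{p<q}(t_p-t_q).
$$
The coefficient of $s_{(j^d)}=(\det t)^j$ in its Schur expansion is
$$
\det\left(\binom{N_p}{k+q-1}\right)_{p,q}
=\prod_{p<q}(l_p-l_q)\prod_p\frac{N_p!}{(N_p-k)!\,(k+p-1)!}.
$$
The functional $\det(\partial/\partial t)^j|_{t=0}$ kills the other
Schur functions. By Cayley's identity its value on $(\det t)^j$ is
$\prod_{i=1}^ji(i+1)\cdots(i+d-1)$. It remains to divide by
$s_\gamma(1)=\prod_{p<q}(l_p-l_q)/\prod_p(p-1)!$.
\end{proof}

\ssec{2.5} The following lemma says what remains to be checked.

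\begin{Lemma}
If $M_\kappa\to R_\kappa$ is bijective for all $\kappa\ne0$ and {\em
(P)} holds in $R$, then {\em (I), (L), (P)} are defining.
\end{Lemma}

\begin{proof}
The two factors on the left of (P) have disjoint arguments and can be
polarized independently. So the left-hand sides span $S^2(E)$, while
the right-hand sides lie in $B\oplus(B\otimes E)$. By induction on the
number of factors from $E$, the quotient of $F$ by the relations is an
image of $B/(I)\oplus\bigoplus_{\kappa\ne0}M_\kappa$. This sum maps
bijectively to $R$.
\end{proof}

\section*{\S 3. Relations for the Lie superalgebra $\fsl(V)$}

\ssec{3.1. The linear relations} By symmetry let $\kappa=k>0$. Suppose
an admissible chain has reached
$$
\lambda=((m+k)^n)[\alpha,\beta],\qquad\mu=(m^{n+k})[\alpha,\beta],
\qquad\ell(\alpha)\le n,\quad\beta_1\le m.
$$
A box that enlarges $\alpha$ or $\beta$ within these bounds can be
added to both diagrams, and its content in $\mu$ is smaller by $k$ than
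in $\lambda$. In $\lambda$ this content is $>m-n+k$ or $<m-n$. The only
other box that may be addable to either diagram is $(n+1,m+1)$, of
content $m-n$. It has no partner satisfying Lemma 2.2 a).

Thus each step adds the same box to $\alpha$, or to $\beta$, in both
diagrams. Only the types of 2.1 a) occur in $M_k$, and Lemma 2.3
applies to the boxes of $\alpha$ and $\beta$ with their usual order.
Hence $M_k\simeq R_k$.

\ssec{3.2. A normal form} Consider the first relation (P), or the third
with $k\ge l$. Both sides contain the factor $\Pi(YX)$, which
annihilates the ideal generated by the odd entries of $YX$. So we may
compare the remaining factors modulo this ideal, after inverting the
non-zero-divisor $\det X_0\det Y_1$. Then
$$
X=g\tbinom10,\qquad Y=(0,1)g^{-1},\qquad\text{where }\
g=\mat{X_0}{0}{X_1}{Y_1^{-1}},\quad\Ber g=\det X_0\det Y_1.
$$
When all arguments are transformed by $g^{-1}$, the remaining factors
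on the two sides change by the same power of $\Ber g$. It therefore
suffices to compare them at $X=\binom10$, $Y=(0,1)$.

There $\bY X=\bY_0$ and $Y\bX=\bX_1$, which proves the third relation
for $k\ge l$. The first relation becomes
\begin{equation}\tag{3.1}
D_X^{m+l}D_Y^{n+l}f_{k+l}^+\big|_{X=\binom10,\ Y=(0,1)}=c\,f_l^+(X',Y').
\end{equation}

\ssec{3.3. Proof of Theorem 1.2} To prove (3.1), invert $\det X_0'\det
Y_1'$ and put $\xi=X_1'X_0'^{-1}$, $\eta=Y_1'^{-1}Y_0'$. Take $X_0't$
and $uY_1'$ as the new variables $t$ and $u$. This produces the factor
$(\det X_0')^{m+l}(\det Y_1')^{n+l}$. The arguments of $f_{k+l}^+$ become
$\binom{1+t}{\xi t}$ and $(u\eta,1+u)$, with matrix of scalar products
$(1+u)(\tilde u\eta+\xi\tilde t)(1+t)$. For an odd $m\times n$ matrix
$Z$ we have $\Pi(gZh)=(\det g)^n(\det h)^m\Pi(Z)$. So the function to
be differentiated is
$$
\det(1+t)^{m+l+k}\det(1+u)^{n+l+k}\,\Pi(\xi\tilde t+\tilde u\eta).
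$$

By the skew Cauchy decomposition,
$\Pi(\xi+\eta)=\sum_{\gamma\subset(m^n)}\Pi_\gamma(\xi,\eta)$, where
$\Pi_\gamma$ has $GL_n$-type $\gamma$ in $\xi$. Since $\Pi_\gamma$
transforms by $\det^m$ under $GL_n$, its $GL_n$-type in $\eta$ is the
complement of $\gamma$ in $(m^n)$. Its $GL_m$-type in $\eta$ is then
the conjugate $\gamma^*$ of this complement. By Lemma 2.4,
differentiation gives
$$
\sum_\gamma a_n(\gamma;m+l,k)\,a_m(\gamma^*;n+l,k)\,\Pi_\gamma(\xi,\eta).
$$
The numbers $m+p-\gamma_p$ $(p\le n)$ and $n+q-\gamma_q^*$ $(q\le m)$
together form a permutation of $1,\dots,n+m$, see \cite[I.(1.7)]{M}.
Hence the coefficient does not depend on $\gamma$, and it equals $c$.
Since
$$
(\det X_0')^{m+l}(\det Y_1')^{n+l}\,\Pi(\xi+\eta)=f_l^+(X',Y'),
$$
(3.1) follows.

Interchanging $V_\ev$ with $V_\od$, and even arguments with odd ones,
gives the second relation and the third for $k\le l$; the constant $c$
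is symmetric in $n$, $m$ by the preceding paragraph. Now apply Lemma
2.5. \qed

\section*{\S 4. Relations for the Lie superalgebra $\fosp(V)$}

\ssec{4.1. The linear relations} By Lemma 2.2 b), each step adds a
horizontal domino, starting from $((2r+1)^n)$. A skew diagram has at
most one tiling by such dominoes, so Lemma 2.3 applies and $M_1$ is
multiplicity free. Its types $W^\lambda$ with $\lambda_{n+1}\le2r$ are
among those of 2.1 b).

It remains to exclude $\lambda_{n+1}\ge2r+2$. In this case
$\lambda_n\ge2r+3$. Choose a chain $T$ that first fills rows
$1,\dots,n-1$ up to column $2r+3$ and row $n+1$ up to column $2r$, and
then adds
$$
\{(n,2r+2),(n,2r+3)\},\qquad\{(n+1,2r+1),(n+1,2r+2)\}.
$$
Call these four letters $1,2,3,4$, and let $w=(13)(24)$. The two
dominoes cannot be added in the other order, so $wz_T=z_T$ for any
solution $z$. The element $K=(13)+(23)=x_3-wx_1w$ then acts on $z_T$ by
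$c_3-c_1=-2$. But $K^2=2+(12)K$ and $(12)z_T=z_T$, whence $4z_T=0$. By
Lemma 2.3, $z=0$. Thus $M_1\simeq R_1$.

\ssec{4.2. Proof of Theorem 1.3} We first check that the right-hand
side of (P) is a polynomial. If $\gamma_1\le r$, then $Z_\gamma(1-M)$
has degree at most $r$ in each eigenvalue of $M$. So it is a polynomial
of degree at most $r$ in the coefficients of $\det(x+M)$. These
coefficients become polynomials after multiplication by $(\det C)^2$,
because
$$
(\det C)^2\det(x+M)=\det\begin{pmatrix}xC&Q\\-Q'&C^T\end{pmatrix}.
$$

To prove the identity, choose an orthonormal basis of $V_\ev$ and
invert $\det X_0\det X_0'$. The vectors $X''=X'-XQ^{-1}C$ are
orthogonal to $X$, so $X_0''=\eta X_1''$ for an odd matrix $\eta$.
Their Gram matrix $\Phi=Q'-C^TQ^{-1}C$ therefore has the form
$X_1''^TKX_1''$, where $K$ is an even skew-symmetric $2r\times2r$
matrix. Moreover,
$$
M=1+P\Phi,\qquad P=C^{-1}Q(C^T)^{-1}.
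$$
In particular, $M-1$ has nilpotent entries. The elements
$\Omega(X)\Omega(X')$ and $(\det C)^{2r+1}(\det M)^{r+1/2}$ have the
same square. Modulo odd elements both equal the unit $(\det X_0\det
X_0')^{2r+1}$. Hence they are equal.

Expand $(\det M)^{r+1/2}$ by A2. As a function of $\Phi$, the
polynomial $Z_\gamma(-P\Phi)$ has $GL_n$-type $2\gamma$. The exterior
algebra on the entries of a $2r\times n$ matrix contains only
$GL_n$-types with at most $2r$ columns. So the terms with $\gamma_1>r$
vanish, and (P) follows. Now apply Lemma 2.5. \qed

\ssec{4.3. Proof of Corollary 1.3} A contraction of an element of $E$
lies in $R_1$ and has degree less than $n(2r+1)$, so it vanishes. Thus
the functor $N\mapsto V^{\otimes N}$ is defined. By duality it suffices
to show that it is bijective on $\Hom(N,0)$.

By (P), this space is spanned by diagrams containing at most one new
morphism. Closed loops are scalars, and a strand joining the new
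morphism to itself gives zero. The remaining diagrams are multilinear
elements of $B\oplus(B\otimes E)$. By Theorem 1.3, $\Hom(N,0)$ is
therefore an image of the multilinear part of $R$, which is
$\Hom_{\fosp(V)}(V^{\otimes N},\mathbb C)$. The composition of this
surjection with the functor is the identity. \qed

\section*{\S 5. Relations for the Lie superalgebra $\fspe(V)$}

\ssec{5.1. The linear relations} Put $h=\kappa+1=b-a$. Suppose an
admissible chain has reached $(b^a)[\alpha,\alpha']$ with
$\ell(\alpha)\le n$. The addable boxes are of three kinds:

(i) boxes enlarging $\alpha$ within its first $n$ rows, of contents
$c>\max(0,h)$;

(ii) their mirror images, enlarging $\alpha'$, of contents
$h-c<\min(0,h)$;

(iii) the box $(n+1,n+1)$, of content $0$, if $\ell(\alpha)=n$.

By Lemma 2.2 c), the next step is a horizontal domino or a pair of
addable boxes, with contents summing to $h$. The first box of such a
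domino would have content $\kappa/2$. If this is an integer, it is
nonzero and lies between $0$ and $h$, so no addable box has this
content. The box (iii) would need a second addable box of content $h$,
and there is none.

Hence each step adds a box (i) and its mirror image. Only the types of
2.1 c) occur, and Lemma 2.3 applies to the boxes of $\alpha$. Thus
$M_\kappa\simeq R_\kappa$.

\ssec{5.2} For an odd $n\times n$ matrix $\xi$ put
$$
\Pi^+(\xi)=\prod_{s\le t}(\xi+\xi^T)_{st},\qquad
\Pi^-(\xi)=\prod_{s<t}(\xi-\xi^T)_{st}.
$$

\begin{Lemma}
Under $\xi\mapsto\xi g$, the element $\Pi^+$ has type $\delta_n$ and
$\Pi^-$ has type $\delta_{n-1}$.
\end{Lemma}

\begin{proof}
A component of type $\gamma$ under right multiplication has type
$\gamma'$ under left multiplication. Each component of $\Pi^\pm$
transforms by $(\det g)^{n\pm1}$ under $\xi\mapsto g^T\xi g$. Hence
$\gamma_i+\gamma'_{n+1-i}=n\pm1$ for all $i\le n$. Since $\gamma_i\ge
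n+1-i$ implies $\gamma'_{n+1-i}\ge i$, we get $\gamma\subset\delta_n$,
respectively $\gamma\subset\delta_{n-1}$. Comparing degrees gives
equality.
\end{proof}

\ssec{5.3. Proof of Theorem 1.4} Elements of $R$ are invariant under
$\mat10\xi1$ with $\xi$ odd and skew-symmetric, and under $\mat1\xi01$
with $\xi$ odd and symmetric. The element $p_0^+(X)$ annihilates the
entries of $G$. Modulo these entries, $\xi=X_1X_0^{-1}$ is
skew-symmetric and
$$
X=\mat10\xi1\diag\bigl(X_0,(X_0^T)^{-1}\bigr)\tbinom10.
$$
As in 3.2, in a relation with the common factor $p_0^+(X)$ it suffices
to compare the remaining factors at $X=\binom10$. Likewise
$\bX_0\bX_1^{-1}$ is symmetric modulo $\bar G$, so with the common
factor $p_0^-(\bX)$ we may take $\bX=\binom01$. In these positions
$C=\bX_1$ and $C=X_0^T$, respectively. This proves the third relation
(P), for $k\ge l$ and for $k\le l$.

For the first relation take $X=\binom10$, put $\xi=X_1'X_0'^{-1}$, and
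take $X_0't$ as the new variable $t$. The Gram matrix of
$\binom{1+t}{\xi t}$ is $(1+t)^T(\xi\tilde t+(\xi\tilde t)^T)(1+t)$.
Hence the function to be differentiated is
$$
\det(1+t)^{n+1+l+k}\,\Pi^+(\xi\tilde t).
$$
By Lemmas 5.2 and 2.4,
$$
D_X^{n+1+l}p_{k+l}^+=a_n(\delta_n;n+1+l,k)(\det X_0')^{n+1+l}\,\Pi^+(\xi)
=a_n(\delta_n;n+1+l,k)\,p_l^+(X').
$$
For the second relation take $\bX=\binom01$ and
$\xi=\bX_0'\bX_1'^{-1}$. The function is now
$\det(1+t)^{n-1+l+k}\,\Pi^-(\xi\tilde t)$, and the same lemmas apply.
Lemma 2.5 completes the proof. \qed

\section*{\S 6. Relations for the Lie superalgebra $\fsq(V)$}

Brackets denote supercommutators. We regard $H_p$ as a subalgebra of
$H_N$ for $p\le N$.

\ssec{6.1} The following lemma is an analog of Olshanski's theorem on
generators of centralizers in symmetric group algebras, cf.\ \cite{OV}.

\begin{Lemma}
Let $\lambda$ be a strict partition of $p\ge1$, and let $H'\subset H_N$
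be the Sergeev algebra on the letters $p+1,\dots,N$, where $N>p$. Then
$e_\lambda H_Ne_\lambda$ is generated by $e_\lambda H_p$, $e_\lambda
H'$ and $e_\lambda y_{p+1}$.
\end{Lemma}

\begin{proof}
Let $\mathcal A$ be the subalgebra so generated. Put $s=(N-1,N)$ and
$d=c_{N-1}-c_N$. The definition of the $y_j$ gives
\begin{equation}\tag{6.1}
y_Ns-sy_{N-1}=d,\qquad y_N^2s-sy_{N-1}^2=dy_{N-1}+y_Nd.
\end{equation}
By induction on $N$, the algebra $\mathcal A$ contains $e_\lambda
H_{N-1}e_\lambda$, and by (6.1) it contains $e_\lambda y_N$. Since
$H_N=H_{N-1}+H_{N-1}c_N+H_{N-1}sH_{N-1}$, it remains to treat
$$
x=e_\lambda h\,e_\nu s\,h'e_\lambda,\qquad h,h'\in H_{N-1},\quad|\nu|=N-2.
$$

If $\nu\supset\lambda$, then $s\in H'$ and $e_\nu=\sum g_ie_\lambda
g_i'$ with $g_i,g_i'\in H_{N-2}$. So $x=\sum(e_\lambda
hg_ie_\lambda)s(e_\lambda g_i'h'e_\lambda)\in\mathcal A$.

Otherwise the only possible diagram of size $N-1$ containing both $\nu$
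and $\lambda$ is $\nu^+=\nu\cup\lambda$. So either $x=0$, or
$x=e_\lambda h\,\varpi s\varpi\,h'e_\lambda$ with $\varpi=e_\nu
e_{\nu^+}$. On $\varpi$ the element $y_{N-1}^2$ acts by a scalar $q$,
and (6.1) gives
$$
(y_N^2-q)\,\varpi s\varpi=\varpi(dy_{N-1}+y_Nd).
$$
Two consecutively added boxes of a shifted diagram have different
contents. By A3, $y_N^2-q$ is therefore invertible on $\varpi H_N$, and
its inverse is a polynomial in $y_N^2$. Thus $\varpi s\varpi$ lies in
the algebra generated by $H_{N-1}$, $c_N$, $y_N$. The last two elements
supercommute with $H_{N-1}$, so $x\in\mathcal A$.
\end{proof}

\ssec{6.2} The operator $\partial=[Z,\cdot\,]$ on
$\End_{\fsq(V)}(V^{\otimes N})$ has kernel $\End_{\fq(V)}(V^{\otimes
N})$. By \cite[Lemmas 9.3, 9.4]{S1}, its image consists of the typical
$\fq(V)$-invariants. In other words, the image is $\epsilon_NH_N$,
where $\epsilon_N=\sum_{|\lambda|=N,\,\ell(\lambda)=n}e_\lambda$.

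The map $\partial$ is an odd homomorphism of $H_N$-bimodules, so it
splits by semisimplicity. Hence there is an odd
$\Theta_N\in\epsilon_N\End_{\fsq(V)}(V^{\otimes N})$ supercommuting
with $H_N$ such that $\partial\Theta_N=\epsilon_N$. It is unique,
because a semisimple superalgebra has no nonzero odd supercentral
element: such an element would generate an ideal of square zero. Since
$\epsilon_\rho=e$, we obtain $\theta=\Theta_\rho$.

\begin{Lemma}
{\em a)} If $\psi\in\End_{\fsq(V)}(V^{\otimes N})$, then
$[y_{N+1},\psi\otimes1]=\partial\psi\otimes1$.

{\em b)} $\Theta_N\otimes1=\epsilon_N\bigl(\Theta_{N+1}+\frac12y_{N+1}^{-1}\bigr)$
on $V^{\otimes(N+1)}$.
\end{Lemma}

\begin{proof}
a) The operator $t_{12}=(c_1-c_2)(12)$ supercommutes with $c_1$ and
$c_2$, so it lies in $\fq(V)\otimes\fq(V)$. Write $t_{12}=Z\otimes
g+t'$ with $t'\in\fsq(V)\otimes\fq(V)$. Take the supertrace over the
first factor in
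$$
c_1t_{12}=(12)+c_2(12)c_2.
$$
The right-hand side gives $1+c^2=2$. The left-hand side gives $2g$,
since $\str(c\,\cdot)$ vanishes on $\fsq(V)$. So $g=1$. Thus
$y_{N+1}=\sum_jt_{j,N+1}$ acts on $V^{\otimes N}\otimes V$ as
$Z\otimes1$ plus terms whose first factor comes from $\fsq(V)$. These
terms supercommute with $\psi\otimes1$.

b) A box added to a strict partition of length $n$ without increasing
its length has positive content. So $y_{N+1}$ is invertible on
$\epsilon_NV^{\otimes(N+1)}$. Let $\zeta$ be the difference of the two
sides. Then $\partial\zeta=0$, so $\zeta$ lies in the image of
$H_{N+1}$. It supercommutes with $H_N$ and $c_{N+1}$, and by a) we have
$[y_{N+1},\zeta]=\epsilon_N-\epsilon_N=0$. By Lemma 6.1, for
$|\lambda|=N$ the odd element $e_\lambda\zeta$ is supercentral in the
image of the semisimple algebra $e_\lambda H_{N+1}e_\lambda$. Hence
$\zeta=0$.
\end{proof}

\ssec{6.3. The relations hold} Relation (I) holds since
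$e_{\delta_{n+1}}$ acts by zero, and (L) is Lemma 6.2 a). Iterating
Lemma 6.2 b), we find
$$
\theta\otimes1^{\otimes\rho}=e\bigl(\Theta_{2\rho}+\tfrac12\Sigma\bigr).
$$
Put $\theta_1=\theta\otimes e$ and $\theta_2=e\otimes\theta=w\theta_1w$.
Since $w$ commutes with $\Theta_{2\rho}$ and $e\otimes e$, we get
$$
\theta_2-\theta_1=\tfrac12(e\otimes e)u=\tfrac12u(e\otimes e)
$$
on $V^{\otimes2\rho}$. The odd operators $\theta_1$, $\theta_2$
anticommute. Therefore
$$
2\,\theta\otimes\theta=\theta_1(\theta_2-\theta_1)-(\theta_2-\theta_1)\theta_1
=\tfrac12(\theta_1u-u\theta_1),
$$
which is (P).

\ssec{6.4. Proof of Theorem 1.5} The map $F\to R$ is onto. Indeed, the
image of $B$ is $\ker\partial$, and $\partial$ maps
$H_N(\theta\otimes1)H_N$ onto the image of $H_NeH_N$, which is
$\epsilon_NH_N$. Here and below $1$ is the identity on the remaining
letters. Let $\bar F$ be the quotient of $F$ by the relations. By (P)
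it is spanned by $B\oplus(B\otimes E)$. We bound its multilinear parts
in two steps.

{\it Step 1: {\em (L)} implies $e_{\delta_{n+1}}=0$.} Let $N=\rho+n+1$.
The sum $\sum_{j\le\rho}t_{jN}$ is conjugate to $y_{\rho+1}$ by
$(\rho+1,N)$, and the $t_{jN}$ with $j>\rho$ supercommute with
$\theta\otimes1$ already in $F$. So (L) implies
$[y_N,\theta\otimes1]=e$. Multiply on both sides by $\varpi=e_\nu
e_{\delta_{n+1}}$, where $\nu=(n+1,\dots,2)$. The last box has content
$0$, so $y_N\varpi=\varpi y_N=0$. We get $e\varpi=0$ modulo (L). In
$H_N$ this element is nonzero, so it generates the block of
$\delta_{n+1}$.

A strict partition contains $\delta_{n+1}$ exactly when its length
exceeds $n$. By A3, the image of $H_N$ in $\bar F$ therefore has
dimension at most $\dim\ker\partial$, for every $N$.

{\it Step 2.} Modulo $B$ and (L), the generator $\theta\otimes1$ of the
multilinear part of $B\otimes E$ supercommutes with $H_\rho$, $H'$ and
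$y_{\rho+1}$. By Lemma 6.1 it supercommutes with all of $eH_Ne$. So, up
to parity, the bimodule it generates is a quotient of
$$
H_Ne\otimes_{eH_Ne}eH_N\simeq H_NeH_N=\bigoplus_{\ell(\lambda)\ge n}e_\lambda H_N;
$$
the isomorphism holds because $H_N$ is semisimple. Relation (I) kills
the blocks with $\ell(\lambda)>n$, since $e_\lambda
e_{\delta_{n+1}}e\ne0$ for them. What is left is a quotient of
$\epsilon_NH_N$.

Thus the multilinear part of $\bar F$ has dimension at most
$\dim\ker\partial+\dim\epsilon_NH_N$. This is
$\dim\End_{\fsq(V)}(V^{\otimes N})$, so $\bar F\simeq R$. \qed

\section*{\S 7. Minimal generators and minimal relations}

\ssec{7.1. Proof of Theorem 1.6} Under our assumptions all the
relations lie in $F_+^2$, so the generators are minimal.

In the span of (P) choose a subfunctor $P$ that projects isomorphically
onto $S^2(E)$. The proofs above show that (I), $L$ and $P$ generate
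$J$. The map $F\to F/B_1F=S(E)$ kills (I) and $L$, identifies $P$ with
$S^2(E)$, and sends $F_+J$ into $S^{\ge3}(E)$. So $P$ is independent of
(I) and $L$ modulo $F_+J$. It remains to find the contributions of the
latter two.

a) Let $\fg$ be $\fsl(V)$, or $\fosp(V)$ or $\fspe(V)$ with $n\ge2$.
The degrees in the coordinates are as follows.
$$
\begin{array}{c|c|c}
&\deg E_\kappa&\deg I\\ \hline
\fsl&2nm+|\kappa|(n+m)&2(n+1)(m+1)\\
\fosp&n(2r+1)&(n+1)(2r+2)\\
\fspe&n^2+n|\kappa+1|&(n+1)(n+2)
\end{array}
$$
Put $d(0)=\deg I$. For $\kappa\ne0$ put $d(\kappa)=\deg E_\kappa+2$,
the degree of $L$ in weight $\kappa$. The table shows that a product of
$j\ge2$ elements of $E$ of total weight $\kappa$ has degree at least
$d(\kappa)$, with strict inequality for $j\ge3$. For instance, for
$\fspe(V)$ its degree is at least $jn^2+n|\kappa+j|$. This exceeds
$\deg E_\kappa$ by at least $(j-1)(n^2-n)$, and for $\kappa=0$ it
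equals $jn(n+1)$.

It follows that in weight $\kappa$ the ideal $F_+J$ begins in degree
greater than $d(\kappa)$. Hence $I\oplus L$ embeds in $J/F_+J$.

b) For $\fosp(1|2r)$ the same count applies to $L$. Here $X$ and $X'$
are single vectors $v$ and $v'$, and (P) reads
$\Omega(v)\Omega(v')=\Psi(Q,Q',C)$, where $\Psi\ne0$ is odd in $C$.
Take further even vectors $a$, $b$ and apply the operator
$(b,v)\,a\cdot\partial_v-(a,v)\,b\cdot\partial_v$. It kills $Q$ and
$Q'$, and it kills $\Omega(v)$ modulo (L). So (L) and (P) imply
$$
\frac{\partial\Psi}{\partial C}\cdot\bigl((b,v)(a,v')-(a,v)(b,v')\bigr)=0.
$$
The left-hand side is a nonzero element of $J\cap B_{2r+2}=I$. Since
$I$ is irreducible, (I) is redundant.

c) For $\fsq(V)$ the relations (L), (I), (P) involve $\rho+1$,
$\rho+n+1$ and $2\rho$ vectors, and $\rho+n+1\le2\rho$ for $n\ge2$. So
up to $\rho+n+1$ vectors the ideal $F_+J$ coincides with $B_+L$, and
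$L$ is minimal. The bimodule map $\theta\otimes1\mapsto e$ kills (L)
modulo $B$. Hence the quotient in Step 2 of 6.4 is exactly $H_NeH_N$
before (I) is imposed. Together with Step 1, this shows that (I)
contributes exactly one copy of the block of $\delta_{n+1}$. \qed

\ssec{7.2. Proof of Corollary 1.6} For $\fosp(V)$ and $\fsq(V)$ the
space $E$ is finite-dimensional. In the other cases, by minimality, $R$
is finitely generated if and only if almost all $E_\kappa$ vanish. If
$\dim W=(p,q)$, then $W^\lambda\ne0$ exactly when $\lambda_{p+1}\le q$
\cite{S3}. Thus $W^{(b^a)}\ne0$ for large $b$ exactly when $p\ge a$,
and for large $a$ exactly when $q\ge b$. Apply this to the rectangles
of Theorem 2.1. \qed

\section*{Appendix. Background}

\ssec{A1. Young's seminormal form} (See \cite{OV}.) The skew module
$S^{\lambda/\pi}=\Hom_{\fS_{|\pi|}}(S^\pi,S^\lambda)$ has a basis
$\langle\sigma\rangle$ indexed by the standard tableaux of shape
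$\lambda/\pi$. The Jucys--Murphy element $x_i$ is the sum of the
transpositions of $i$ with all earlier letters. It multiplies
$\langle\sigma\rangle$ by the content (column minus row) of the box
containing $i$. The transposition $s_i=(i,i+1)$ multiplies
$\langle\sigma\rangle$ by $1$ or $-1$ if $i$, $i+1$ lie in one row or
in one column, respectively. Otherwise
$s_i\langle\sigma\rangle=a\langle\sigma\rangle+b\langle
s_i\sigma\rangle$ with $b\ne0$.

\ssec{A2. Zonal polynomials} (See \cite[Ch.~7]{Mu}, \cite[Ch.~VII]{M}.)
The polynomial $Z_\gamma(K)$ is a symmetric function of the eigenvalues
of $K$, of degree at most $\gamma_1$ in each. The normalization is
$\sum_{|\gamma|=j}Z_\gamma(K)=(\tr K)^j$. For symmetric $P$, the
function $\Phi\mapsto Z_\gamma(P\Phi)$ on symmetric matrices lies in
the irreducible $GL_n$-module of type $2\gamma$. As formal series,
$$
\det(1-K)^{-a}=\sum_\gamma\frac{(a)_\gamma}{|\gamma|!}Z_\gamma(K),\qquad
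(a)_\gamma=\prod_{(i,j)\in\gamma}\Bigl(a+j-1-\frac{i-1}2\Bigr).
$$

\ssec{A3. The Sergeev algebra} (See \cite{S3,N,S4}.) The algebra $H_N$
is the semidirect product of $\mathbb C\fS_N$ and the Clifford algebra
on odd generators $c_1,\dots,c_N$ with $c_i^2=1$. It is semisimple. Its
simple blocks $e_\lambda H_N$ are indexed by the strict partitions of
$N$, drawn as shifted diagrams. The restriction of a simple module of
type $\lambda$ to $H_p$ contains exactly the types $\nu\subset\lambda$
of size $p$.

Let $c_i$ act on $V^{\otimes N}$ as $c$ in the $i$th factor. Then $H_N$
maps onto $\End_{\fq(V)}(V^{\otimes N})$, and the kernel is the sum of
the blocks with $\ell(\lambda)>n$.

Put $t_{ij}=(c_i-c_j)(i,j)$ and $y_j=\sum_{i<j}t_{ij}$. The element
$y_j$ supercommutes with $H_{j-1}$ and $c_j$. It is skew-Hermitian for
the involution $c_i^*=c_i$, $\sigma^*=\sigma^{-1}$, hence semisimple.
If $|\lambda|=j$ and $\lambda/\nu$ is a box of content $a\ge0$, then
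$$
y_j^2\,e_\nu e_\lambda=-a(a+1)\,e_\nu e_\lambda.
$$

\end{document}
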